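\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\Hyp}{\mathbb{H}}
\DeclareMathOperator{\Sys}{Sys}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Realizing graphs of systoles]{A short proof of the realization theorem for graphs of systoles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The shortest closed geodesics of a closed hyperbolic surface form a fat graph. Sanki and Gadgil proved that a fat graph arises in this way, with no disc in its complement, if and only if it is combinatorially admissible.

We give a short proof of their theorem. The surface is built by inserting strips between convex pieces of the hyperbolic plane, and by inserting pairs of pants into surfaces of large systole. Both insertions can be collapsed by orthogonal projection, and this gives the length estimates. The proof uses no quasi-geodesics, no trigonometric estimates and no graphs of large girth.
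\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a closed hyperbolic surface; all our surfaces are connected and oriented. A shortest closed geodesic of $F$ is called a \emph{systole}, and we write $\Sys(F)$ for its length. The union of the systoles is the \emph{systolic graph} of $F$. The orientation orders the half-edges at each vertex cyclically, so this is a fat graph. A fat graph is \emph{admissible} if it is the systolic graph of some $F$ in which no complementary region is a disc. Sanki and Gadgil~\cite{SG} raised and answered the following question.

\begin{question}
How can one tell from a fat graph whether it is admissible?
\end{question}

\subsection*{Combinatorial formulation}

A cycle in a fat graph is \emph{standard} if it goes straight across every vertex that it meets. A fat graph is \emph{combinatorially admissible} if it is the union of its standard cycles and there are positive edge lengths $\ell(e)$ for which
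\begin{enumerate}
\item every standard cycle has length $1$, and
\item every other cycle has length more than $1$.
\end{enumerate}
We call such an $\ell$ an \emph{admissible metric}. Our purpose is to give a simpler proof of the main result of~\cite{SG}.

\begin{theorem}[{\cite[Theorem 1.1]{SG}}]\label{T:main}
Admissibility and combinatorial admissibility of a fat graph are equivalent.
\end{theorem}

The graph may be disconnected, and some of its components may be circles. For any admissible metric $\ell$ and every sufficiently large $L$, the proof gives a closed connected surface whose systolic graph is the given one, with edge lengths $L\ell(e)$.

\subsection*{Two collapsing maps}

As in~\cite{SG}, we first realize the graph on a surface with boundary and then cap the boundary. Each step rests on one map that does not increase lengths.

In the first step, Sanki and Gadgil plumb cylinders and compare broken geodesics with closed geodesics. They use triangle comparison, the local-to-global principle for quasi-geodesics, and the stability of quasi-geodesics. We use a convex piece of the hyperbolic plane for each vertex and an infinite strip for each edge. Collapsing the pieces maps the surface onto the graph, with every edge shortened by a fixed constant.

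In the second step, they assemble caps from pairs of pants along graphs of large girth, and they estimate closed geodesics and arcs case by case. We cut a closed surface of large systole along a geodesic and insert a single pair of pants. Collapsing it maps the cap back onto the closed surface. Apart from basic hyperbolic geometry and surface topology, the only input is the residual finiteness of surface groups, which takes the place of the existence of graphs of large girth.

The two-step plan, the idea of rescaling an admissible metric, and the argument for necessity come from~\cite{SG}. Our first construction is the classical one of a Schottky surface. Inserting and collapsing strips to compare lengths is an idea of Thurston~\cite{Th}; see also Papadopoulos and Th\'eret~\cite{PT}. Sanki~\cite{Sa} embeds rescaled metric graphs in hyperbolic surfaces using blocks for the vertices and edges, without controlling the systoles. The convergence of rescaled hyperbolic surfaces to fat graphs is studied by Do~\cite{Do}. Akrout and Muetzel~\cite{AM} cut surfaces of large systole open and insert other pieces. They also bound the length of an arc by closing it up along a geodesic, as we do in Lemma~\ref{L:cap}, and estimates of this kind appear in~\cite{ABMP} as well.

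\section{Decorated fat graphs}

In this section, we fix conventions and prepare the graph for the construction.

\begin{definition}
A \emph{fat graph} is a finite non-empty graph with a cyclic order on the half-edges at each vertex, in which every valence is even and at least $4$. Loops and multiple edges are allowed. So are components that are circles without vertices, as in the \emph{decorated} fat graphs of~\cite{SG}; such a circle counts as one edge.
\end{definition}

\begin{definition}
A \emph{cycle} is an embedded circle in the graph. It is \emph{standard} if its two half-edges at each of its vertices are opposite in the cyclic order. A closed walk is \emph{reduced} if, read cyclically, it never follows an edge by its reverse.
\end{definition}

Every essential (that is, non-contractible) loop in a metric graph is freely homotopic to a reduced closed walk, and this walk is shortest in its class.

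\begin{remark}
That a combinatorially admissible graph is the union of its standard cycles is taken for granted in~\cite{SG}, and we have made it part of the definition. Otherwise a figure eight without standard cycles would qualify vacuously.
\end{remark}

\begin{lemma}\label{L:gap}
Let $\Gamma$ be a fat graph with an admissible metric $\ell$. Then $\Gamma$, with its metric, is contained in a connected metric fat graph $G$ with at least one vertex, in which the standard cycles of $\Gamma$ remain standard. Moreover, there is $r>1$ such that every reduced closed walk in $G$ is either a standard cycle of $\Gamma$, traversed once, or has length at least $r$.
\end{lemma}

\begin{proof}
Choose a point inside an edge of each component of $\Gamma$. Add one new circle that crosses $\Gamma$ at exactly these points, and give each of its edges length $2$. This is $G$. Its cycles other than the standard cycles of $\Gamma$ are finite in number and longer than $1$, so their lengths are at least some $r\in(1,2]$. A reduced closed walk that is not a cycle splits at a repeated vertex into two closed walks. Each of these contains a cycle, so the total length is at least $2$.
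\end{proof}

\section{Hyperbolic surfaces and pairs of pants}

In this section, we list the standard facts that we use and derive three short lemmas, the first of which is the easy half of Theorem~\ref{T:main}. For (H1) and (H2) see~\cite[Chapters 1--3]{Bu}, and for (H3) see~\cite[Chapter 2]{Bo}.

\begin{itemize}
\item[(H1)] Let $S$ be a compact hyperbolic surface with possibly empty geodesic boundary, or a surface as in (H3). Every essential closed curve in $S$ is freely homotopic to a unique closed geodesic, which is strictly shorter than any other curve in the class. Closed geodesics are essential. Distinct geodesic arcs with the same endpoints are not homotopic relative to these endpoints.

\item[(H2)] Orthogonal projection of the hyperbolic plane $\Hyp$ onto a line does not increase lengths. Any three positive numbers are the lengths of alternate sides of a convex right-angled hexagon, which is unique up to isometry.

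\item[(H3)] A complete hyperbolic surface of finite topological type, with negative Euler characteristic and no cusps, is the union of a compact surface with geodesic boundary, its \emph{convex core}, and finitely many funnels. The convex core contains all closed geodesics.

\item[(H4)] The fundamental group of a closed surface is residually finite: each non-trivial element lies outside some normal subgroup of finite index~\cite{He}.
\end{itemize}

For a surface with boundary, the boundary components count as closed geodesics. By (H1), systoles are simple, since a closed geodesic splits at a self-intersection into two shorter essential loops.

\begin{lemma}\label{L:necessary}
An admissible fat graph is combinatorially admissible.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the systolic graph of $F$, with no complementary disc. Give each edge its hyperbolic length divided by $\Sys(F)$. Systoles are simple and cross transversally, so they are standard cycles. They cover $\Gamma$, and a standard cycle is determined by any of its edges, so there are no other standard cycles.

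Any other cycle $\lambda$ has a corner. By (H1) it is longer than $\Sys(F)$, provided that it is essential. Suppose instead that $\lambda$ bounds a disc $\Delta$. Every component of $\Gamma$ contains a closed geodesic, so none lies in the interior of $\Delta$. Hence $\Gamma\cap\Delta$ is a connected plane graph containing $\partial\Delta$. Its faces in $\Delta$ are complementary discs of $\Gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{L:large}
For every $K>0$ there is a closed hyperbolic surface $M$ with $\Sys(M)>K$.
\end{lemma}

\begin{proof}
In any closed hyperbolic surface, only finitely many conjugacy classes of the fundamental group are represented by closed geodesics of length at most $K$. By (H4), some normal subgroup of finite index avoids them all. Let $M$ be the corresponding cover.
\end{proof}

\begin{lemma}\label{L:pants}
Let $b,m>0$. There is a hyperbolic pair of pants $P$ with boundary geodesics $\beta,\mu_1,\mu_2$ of lengths $b,m,m$, together with
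\begin{enumerate}
\item an orientation-reversing isometric involution $\rho$ exchanging $\mu_1$ and $\mu_2$, and
\item a retraction $p\colon P\to\mu_1$ that does not increase lengths and satisfies $p\circ\rho=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the right-angled hexagon with alternate sides $b/2,m/2,m/2$, and let $P$ be its double along the other three sides. By uniqueness, the hexagon has a reflection exchanging the two sides of length $m/2$. Applying it in both copies gives $\rho$.

The axis of the reflection cuts each hexagon into two right-angled pentagons. The two pentagons adjacent to $\mu_1$ form a half of $P$. Project each of them orthogonally onto its side in $\mu_1$. The two projections agree on the common sides, which are perpendicular to $\mu_1$. This defines $p$ on one half of $P$. The halves meet along the fixed arc of $\rho$, so the rule $p\circ\rho=p$ extends $p$ continuously to the other half.
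\end{proof}

\section{Realization on a surface with boundary}

In this section, we construct a surface with geodesic boundary whose systolic graph is a given combinatorially admissible graph.

\begin{theorem}\label{T:boundary}
Let $\Gamma$ be a fat graph with an admissible metric $\ell$. For every sufficiently large $L$, the fat graph $\Gamma$ embeds, with edge lengths $L\ell(e)$, in a compact hyperbolic surface $\Sigma$ with geodesic boundary so that
\begin{enumerate}
\item the systoles of $\Sigma$ are exactly the standard cycles of $\Gamma$, and
\item every component of $\Sigma\setminus\Gamma$ meets $\partial\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $G$ and $r$ from Lemma~\ref{L:gap}, and write $\ell$ also for the metric of $G$.

\subsection*{The pieces}
For a vertex $v$ of $G$, draw equally spaced rays from a point of $\Hyp$, one for each half-edge at $v$, in the given cyclic order. Cut each ray at distance $c$ by a perpendicular line, and remove the open half-plane beyond this line. As $c\to\infty$, these half-planes shrink to distinct points at infinity. So we can fix $c$ such that, for every $v$, they are at positive distance from each other. What remains is a convex region $V_v$ with one boundary line for each half-edge (Figure~\ref{F:pieces}).

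Since $r>1$, for all sufficiently large $L$ we have
\begin{equation}\label{E:width}
w(e):=L\ell(e)-2c>\frac{L}{r}\,\ell(e)\qquad\text{for every edge $e$ of $G$.}
\end{equation}
Take a geodesic segment of length $w(e)$ in $\Hyp$, and let $S_e$ be the strip between the lines perpendicular to it at its two ends.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.5]
\fill[gray!20] (30:1) arc (30:60:1) arc (-30:-150:0.5774) arc (120:150:1) arc (60:-60:0.5774) arc (210:240:1) arc (150:30:0.5774) arc (300:330:1) arc (240:120:0.5774) -- cycle;
\draw[dotted] (0,0) circle (1);
\foreach \a in {0,90,180,270}{
\begin{scope}[rotate=\a]
\draw (30:1) arc (120:240:0.5774);
\draw[very thick] (0,0) -- (0.5774,0);
\end{scope}}
\node at (0.3,0.12) {$c$};
\node at (0,-1.22) {$V_v$};
\begin{scope}[xshift=3cm]
\fill[gray!20] (30:1) arc (30:150:1) arc (60:-60:0.5774) arc (210:330:1) arc (240:120:0.5774) -- cycle;
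\draw[dotted] (0,0) circle (1);
\draw (30:1) arc (120:240:0.5774);
\draw (150:1) arc (60:-60:0.5774);
\draw[very thick] (-0.5774,0) -- (0.5774,0);
\node at (0,0.17) {$w(e)$};
\node at (0,-1.22) {$S_e$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The pieces for a vertex of valence $4$ and for an edge.}\label{F:pieces}
\end{figure}

\subsection*{Gluing}
Glue the sides of the strips to the sides of the regions $V_v$ as prescribed by $G$. Use the isometries that respect orientations and match the ends of the segments with the ends of the truncated rays. We obtain a hyperbolic surface $X$, in which the segments and rays form a copy of $G$ with geodesic edges of length $w(e)+2c=L\ell(e)$. Opposite half-edges meet at angle $\pi$, so the standard cycles of $\Gamma$ are closed geodesics of length $L$.

Topologically, $X$ is the open ribbon thickening of $G$. Thus $X$ deformation retracts to $G$, we have $\chi(X)=\chi(G)<0$, and every component of $X\setminus G$ is a neighbourhood of an end. The sides of each piece are at positive distance from each other. So for some $\epsilon>0$, every $\epsilon$-ball in $X$ lies in two adjacent pieces and is isometric to an $\epsilon$-ball in $\Hyp$. Hence $X$ is complete and has no cusps.

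\subsection*{Collapsing}
Let $G_w$ be the graph $G$ with edge lengths $w(e)$. Define $f\colon X\to G_w$ by sending each $V_v$ to $v$ and projecting each $S_e$ orthogonally onto its segment. This map does not increase lengths, and its restriction to $G$ is homotopic to the identity of the graph.

Let $\gamma$ be a closed geodesic of $X$ other than a standard cycle of $\Gamma$. It is freely homotopic to a reduced closed walk $W$ in $G$. By uniqueness in (H1), $W$ is not a standard cycle of $\Gamma$ either, so $\ell(W)\geq r$. The loop $f\circ\gamma$ is homotopic to $W$ in $G_w$, and \eqref{E:width} gives
\[
\len(\gamma)\ \geq\ \len(f\circ\gamma)\ \geq\ w(W)\ >\ \frac{L}{r}\,\ell(W)\ \geq\ L .
\]

Let $\Sigma$ be the convex core of $X$. It contains all closed geodesics, so it contains $\Gamma$ and satisfies (1). Each component of $\Sigma\setminus\Gamma$ contains a point outside $G$. A path in $X\setminus G$ from this point to an end of $X$ must reach $\partial\Sigma$, which proves (2).
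\end{proof}

\section{Capping}

In this section, we close up the surface without changing its systoles. The following is the capping theorem of~\cite{SG}, without their hypothesis that the systoles lie in the interior.

\begin{theorem}\label{T:capping}
Let $\Sigma$ be a compact hyperbolic surface with geodesic boundary. One can glue a surface of positive genus to each boundary component so as to obtain a closed hyperbolic surface $F$ with the same systoles as $\Sigma$.
\end{theorem}

The caps are provided by the next lemma. A \emph{proper arc} is an embedded arc that meets the boundary exactly in its two endpoints.

\begin{lemma}\label{L:cap}
Let $b,L>0$. There is a compact hyperbolic surface $C$ of positive genus, bounded by a single geodesic $\beta$ of length $b$, in which every simple closed geodesic other than $\beta$ and every proper geodesic arc is longer than $L$.
\end{lemma}

\begin{proof}
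By Lemma~\ref{L:large}, choose a closed surface $M$ with $\Sys(M)>L+b$. Let $\mu$ be a simple closed geodesic in $M$, of length $m$ say. Take $P$, $\rho$ and $p$ from Lemma~\ref{L:pants}, and identify $\mu_1$ with $\mu$. Then $p$ maps each of $\mu_1,\mu_2$ isometrically onto $\mu$. Cut $M$ along $\mu$, and use $p$ to glue $\mu_1$ to one side of the cut and $\mu_2$ to the other. Since $\rho$ reverses orientation, the result is an oriented hyperbolic surface $C$ with boundary $\beta$. The map
\[
q\colon C\longrightarrow M,
\]
equal to $p$ on $P$ and to the identity elsewhere, is continuous and does not increase lengths.

Attach a topological disc $D$ to $\beta$, and put $\widehat C=C\cup D$. Since $\rho$ acts on $\beta$ as a reflection, $p|_\beta$ factors through an arc, so $p$ extends to a map $P\cup D\to\mu$. Now $P\cup D$ is an annulus, and this map is a homeomorphism on each of its boundary circles. Thus $\widehat C$ is $M$ with an annulus inserted along $\mu$, and $q$ extends to a homotopy equivalence $\widehat C\to M$ that collapses the annulus. In particular $C$ has the genus of $M$, and
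\begin{equation}\label{E:long}
\text{every loop in $C$ that is essential in $\widehat C$ is longer than $L+b$.}
\end{equation}

A simple closed geodesic $\gamma\neq\beta$ in $C$ is essential in $\widehat C$. Otherwise it would bound a disc in $\widehat C$, and so be homotopic in $C$ to a point or to $\beta$, contrary to (H1). Hence \eqref{E:long} applies to $\gamma$.

Let $\alpha$ be a proper geodesic arc, and close it up by a chord of $D$. If this simple closed curve bounded a disc in $\widehat C$, the part of that disc in $C$ would be a disc bounded by $\alpha$ and an arc of $\beta$, again contrary to (H1). So the curve is essential in $\widehat C$. Pushing the chord into $\beta$ gives a loop in $C$ of length at most $\len(\alpha)+b$. By \eqref{E:long}, $\len(\alpha)>L$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:capping}}
Put $L=\Sys(\Sigma)$. To each boundary component of $\Sigma$, of length $b$ say, glue the cap of Lemma~\ref{L:cap} for $b$ and $L$, respecting orientations and with any twist. A systole of the resulting closed surface $F$ is simple and has length at most $L$. If it met the interior of a cap, it would either lie in that interior or contain a proper geodesic arc of the cap, and so be longer than $L$. Hence every systole of $F$ lies in $\Sigma$, and the two surfaces have the same systoles. \qed

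\subsection{Proof of Theorem~\ref{T:main}}
One implication is Lemma~\ref{L:necessary}. Conversely, let $\Gamma$ be combinatorially admissible. Take $\Sigma$ from Theorem~\ref{T:boundary} and cap it by Theorem~\ref{T:capping}. The systolic graph of the closed surface $F$ is then $\Gamma$. By Theorem~\ref{T:boundary}(2), every component of $F\setminus\Gamma$ meets the interior of a cap, and therefore contains that interior. So it has positive genus and is not a disc. Thus $\Gamma$ is admissible. \qed

\end{document}
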